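\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\GG}{\mathbb G}
\newcommand{\Af}{\mathbf A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\G}{\Gamma}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Lie}{Lie}
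\DeclareMathOperator{\Syn}{Syn}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title[Comparison theorems for semi-abelian schemes and N\'eron models]{Comparison theorems for semi-abelian schemes over a smooth variety and for N\'eron models with arbitrary reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every characteristic $p>0$, we give a syntomic description of the flat cohomology of a semi-abelian scheme over a smooth variety of any dimension, with a modulus supported on a normal crossing divisor. Over a curve we do the same for the N\'eron model of any abelian variety, wild reduction included. The crystalline complex used there also recovers the Lie algebra of the N\'eron model, and its cohomology over a proper curve is finitely generated.
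\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a perfect field $k$ of characteristic $p$, and put $W=W(k)$. For an abelian scheme over a smooth $k$-variety, the flat cohomology of the $p$-power torsion is the fibre of a map $1-\varphi$ between two crystalline complexes. This goes back to Bauer \cite{Ba}, who followed Fontaine and Messing \cite{FM}. Kato and Trihan \cite{KT} extended the description to degenerating families, and Trihan and Vauclair \cite[Thm.~1.2]{TV} established it at the level of sheaves. Their theorem has three restrictions: $p$ is odd, the base is a curve, and the reduction is semistable. We remove the first two simultaneously. We then remove the third over curves, a case left open in the introduction of \cite{TV}.

Let $\epsilon$ and $u$ be the projections of the flat and the log crystalline topos to the small \'etale topos. For an effective divisor $i:E\to X$, let $R\underline\G^EF$ be the fibre of $F\to Ri_*(F_{|E})$ on the flat site.

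\begin{thm}[Thm.~\ref{main1}]\label{A}
Let $X$ be a smooth $k$-variety and $Z$ a normal crossing divisor. Let $A$ be a semi-abelian scheme over $X$ which is abelian over $X-Z$, and let $D(A)$ be its log Dieudonn\'e crystal. For every effective divisor $E$ with support $Z$ there is a canonical isomorphism
$$R\epsilon_*R\underline\G^EA_{p^\cdot}\simeq \Z/p^\cdot\otimes^L\fib\Big(Ru_*(\Fil^1D(A))(-E)\xrightarrow{1-\varphi}Ru_*D(A)(-E)\Big),$$
functorial in $(X,E,A)$.
\end{thm}

The theorem of \cite{TV} is the case $\dim X=1$, $E=Z$, $p\neq2$. For a complex of \'etale sheaves $F$, write $F^\wedge=R\varprojlim F\otimes^L\Z/p^n$ and $T_p(F)=F^\wedge[-1]$. If $G$ is a smooth commutative group scheme, $T_p(G)$ is the direct image of the derived flat Tate module of $G$.

\begin{thm}[Prop.~\ref{finite}, Thm.~\ref{main2}]\label{B}
Let $C$ be a smooth connected curve with function field $K$. Let $A$ be any abelian variety over $K$, with N\'eron model $\cA$ and identity component $\cA^0$. Choose a finite Galois extension $K'/K$ over which $A$ is semistable. The Dieudonn\'e theory of $A_{K'}$, with its Galois action, defines complexes $N_1,N_0$ of sheaves of $W$-modules on $C_{et}$, a linear map $1:N_1\to N_0$ and a semilinear map $\varphi:N_1\to N_0$, such that:
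\begin{enumerate}
\item $\fib(1-\varphi)\simeq T_p(\cA^0)$;
\item $\cone(1)\simeq\Lie(\cA)$;
\item away from the bad points of $A$ and the branch points of $K'/K$, one has $N_1=Ru_*\Fil^1D(A)$ and $N_0=Ru_*D(A)$, with the usual maps;
\item if $C$ is proper, $R\G(C,N_1)$ and $R\G(C,N_0)$ are perfect complexes of $W$-modules.
\end{enumerate}
\end{thm}

For $C$ proper we thus get a long exact sequence
$$H^q(C,T_p(\cA^0))\longrightarrow H^q(C,N_1)\xrightarrow{1-\varphi}H^q(C,N_0)\xrightarrow{+1}$$
whose last two terms are finitely generated over $W$, whatever the reduction of $A$. The N\'eron model $\cA$ does not enter the definition of $N_1$ and $N_0$. In particular, (2) is a crystalline formula for its Lie algebra.

\subsection{}
For $p$-divisible groups the comparison is now known for all $p$, by work of Ansch\"utz--Le Bras, Mondal and Madapusi--Mondal \cite{AL,Mo,MM}. We take this as an input, and use descent from semiperfect rings as in \cite{FM,BMS}. The existence of $D(A)$ is not new either: see Kato \cite{Ka2}, Madapusi Pera \cite[\S1]{MP}, Inoue \cite{In} and D'Addezio \cite{DA}. We include a short construction because we need its relation to the perfection of $X$.

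In \cite{KT}, and in the equivariant refinement \cite{BKK}, arbitrary reduction is handled by passing to $K'$ and to small open subgroups of local points. This suffices for Euler characteristics, but does not describe the cohomology of $\cA^0$. The difficulty is wild ramification. Derived Galois invariants are then unbounded, and the invariants of the Lie algebra over $K'$ are in general larger than $\Lie(\cA)$. On the other hand, the N\'eron property says that curves in $\cA$ are the invariant curves over $K'$. We therefore truncate the derived invariants in a way that is exact on the complex $\cone(1-V\varphi)$, where $V$ is a variable. This complex plays the role of Cartier's module of curves, and the truncation is in the spirit of Ekedahl's diagonal $t$-structure \cite{Ek}. To identify the result we use the semi-abelian comparison on a surface, the product of the covering curve with $\Af^1$.

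\subsection{}
Sect.~\ref{prel} contains the preliminaries, and Sect.~\ref{dieu} constructs $D(A)$. Sect.~\ref{flat} proves what is needed about flat cohomology and N\'eron models. Sect.~\ref{syn} defines the syntomic complexes, and Sect.~\ref{comp} proves the two theorems.

Two questions are left open. We do not prove that $N_1$ and $N_0$ are independent of $K'$, although by (1) and (2) the complexes $\fib(1-\varphi)$ and $\cone(1)$ are. Nor do we treat non-semistable reduction over bases of dimension greater than one.

\section{Preliminaries}\label{prel}

\subsection{Conventions}
Varieties are smooth, separated and of finite type over $k$, and sheaves live on small \'etale sites. Derived categories are regarded as $\infty$-categories, so that functorial constructions inherit group actions. Semi-abelian schemes have connected fibres. This is no loss in Thm.~\ref{A}, since $A_{p^n}/A^0_{p^n}$ is \'etale and supported on $Z$.

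Let $G$ be a smooth separated commutative group scheme and $E$ an effective divisor. We write $G^E$ for the dilatation of the zero section along $E$ \cite[3.2]{BLR}, \cite{MRR}. It is smooth, its sections on a flat scheme are the sections of $G$ vanishing on $E$, and its restriction to $E$ is a vector group. Flat and \'etale cohomology agree for smooth groups \cite[11.7]{Gr}. So for $A$ semi-abelian the Kummer sequence gives
\begin{equation}\label{kummer}
R\epsilon_*R\underline\G^EA_{p^\cdot}\simeq\Z/p^\cdot\otimes^LT_p(A^E).
\end{equation}

If a finite group $\G$ acts on a bounded complex $F$, we write $F^{t\G}$ for the cone of the norm $F_{h\G}\to F^{h\G}$, \emph{localized at $p$}, and $\widehat H^i(\G,F)$ for its cohomology. This cohomology is killed by the $p$-part of $|\G|$, and does not change when $F$ is replaced by $F^\wedge$. The Tate complex $F^{t\G}$ commutes with stalks and with direct sums of uniformly bounded complexes. It also commutes with cohomology on a variety, because $\Z_{(p)}$-modules have finite cohomological dimension there.

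\subsection{$(1,\varphi)$-modules}
Following \cite{TV}, a \emph{$(1,\varphi)$-module} $P$ consists of $W$-modules $P_1,P_0$, a linear map $1:P_1\to P_0$ and a Frobenius-semilinear map $\varphi:P_1\to P_0$. For sheaves on a variety, $W$ stands for the sheaf of Witt vectors of the fields of constants. For a complex $P$ of such objects put
$$\Syn(P)=\fib(1-\varphi),\qquad \Lie(P)=\cone(1),\qquad \M(P)=\cone\big(1-V\varphi:P_1[V]\to P_0[V]\big).$$
For $e\in\{0,1\}$ let $P\langle e\rangle$ be the cone of $V-e$ on $\M(P)$. Thus $P\langle0\rangle=\Lie(P)$ and $P\langle1\rangle=\Syn(P)[1]$.

A \emph{chain} in a $(1,\varphi)$-module $P$ is a finite sequence $x_0,\dots,x_r$ in $P_1$ with $\varphi(x_i)=1(x_{i+1})$ for $i<r$ and $\varphi(x_r)=0$. Let $P_1^\nil$ be the set of elements which (locally) begin a chain, and put $P_0^\nil=1(P_1^\nil)$. This is a sub-$(1,\varphi)$-module. For a complex $Q$, let $\tau^\nil Q$ be the inverse image of $H^1(Q)^\nil$ in $\tau_{\le1}Q$.

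\begin{lem}\label{trunc}
One has $\M(\tau^\nil Q)=\tau_{\le0}\M(Q)$.
\end{lem}
\begin{proof}
Put $P=H^1(Q)$. For a chain, $(1-V\varphi)(\sum x_iV^i)=1(x_0)$. So $1-V\varphi$ is surjective on $P^\nil[V]$, and $\M(\tau^\nil Q)$ lies in degrees $\le0$. By construction $\varphi$ is injective on $P/P^\nil$. Looking at leading coefficients, $1-V\varphi$ is injective on $(P/P^\nil)[V]$. So $\M(Q/\tau^\nil Q)$ lies in degrees $\ge1$.
\end{proof}

Our complexes will come from \emph{pairs}. A pair is a termwise surjection $\cK\to\cL$ of complexes in degrees $\ge0$ such that:
\begin{itemize}
\item the terms of $\cK$ are $p$-complete and $p$-torsion free, and those of $\cL$ are killed by $p$;
\item $\cK$ has a semilinear endomorphism $\Phi$ which maps $\Fil^1\cK=\ker(\cK\to\cL)$ into $p\cK$.
\end{itemize}
A pair defines the $(1,\varphi)$-complex $(\Fil^1\cK,\cK,\text{inclusion},\Phi/p)$, which we also denote by $\cK$. Pairs have a tensor product $\cK\hot_W\cK'\to\cL\otimes_k\cL'$. A morphism of pairs which is a quasi-isomorphism on $\cK$ and on $\cL$ is a quasi-isomorphism of $(1,\varphi)$-complexes, and stays so after a tensor product. Cosimplicial objects are regarded as complexes.

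\subsection{The perfect nerve}
Let $Z$ be a normal crossing divisor in a variety $X$, with complement $j:U\to X$. \'Etale locally we have \emph{coordinates}: $X=\Spec R$ is \'etale over $\Spec k[t_1,\dots,t_d]$, the divisor $Z$ is defined by the product of some of the $t_i$, and the other $t_i$ are units. Put $R_n=R^{1/p^n}$, $R_\infty=\bigcup R_n$ and $\Lambda=(\Z[1/p]/\Z)^d$. Then $R_\infty=\bigoplus_{\lambda\in\Lambda}Rt^\lambda$.

For $q\ge0$, consider the $(q+1)$-fold tensor power of $\cO_{U,\mathrm{perf}}$ over $\cO_U$. Let $S^q$ be the subring of its direct image by $j$ generated by the $q+1$ copies of $\cO_{X,\mathrm{perf}}$, and by the quotients of two copies of $g^{1/p^n}$ for $g\in j_*\cO_U^\times$. In coordinates,
$$S^q=R_\infty\otimes_kk[\Lambda]^{\otimes q},$$
and $S^\bullet$ is the cobar complex of the $\Lambda$-graded ring $R_\infty$. So $S^q$ is flat and radicial over $X$, and is a quotient of a perfect ring by a regular sequence. The cosimplicial ring $S^\bullet$ is compatible with products, and is functorial for morphisms $(X',Z')\to(X,Z)$ which map $U'$ to $U$.

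Put $\cB^q=A_\crys(S^q)$, with the log structure generated by Teichm\"uller representatives. In coordinates,
$$\cB^q=W(R_\infty)\hot\cP^{\hot q},\qquad \cP=A_\crys(k[\Lambda])=\big(W[y^{\pm1/p^\infty}]\otimes_{W[y^{\pm1}]}W\langle y-1\rangle\big)^\wedge,$$
where $y=(y_1,\dots,y_d)$. Modulo each $p^n$, $\cP$ is the Hopf algebra of a flat commutative group $\GG$. This group is an extension of the divided power neighbourhood $\GG^\sharp$ of $1$ in $\GG_m^d$ by the diagonalizable group $\Delta$ with character group $\Lambda$. The ring $\cB^\bullet$ is the cobar complex of $\GG$ acting on $W(R_\infty)$.

The invariants $\tilde R=W(R_\infty)^\Delta$ form the lifting of $R$ with Frobenius $t_i\mapsto t_i^p$. The cobar complex $\tilde R^\bullet$ of $\GG^\sharp$ acting on $\tilde R$ consists of the log divided power envelopes of $R$ in the powers of $\tilde R$. Hence locally free log crystals are the finite projective $\tilde R$-modules with a compatible action of $\GG^\sharp$, and their cohomology is computed on $\tilde R^\bullet$ \cite[\S6]{Ka1}.

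\begin{lem}\label{nerve}
The functor $D\mapsto D(\cB^\bullet)$, from locally free log crystals to cartesian $\cB^\bullet$-modules, is fully faithful. The natural map $Ru_*D\to D(\cB^\bullet)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
The functor and the map exist by functoriality of log crystalline cohomology, in the generality of \cite[\S1]{Be}. Both claims are local. In coordinates $D(\cB^0)=W(R_\infty)\otimes_{\tilde R}D(\tilde R)$, and its $\Delta$-invariants are $D(\tilde R)$. This gives full faithfulness. Since $\Delta$ has no higher cohomology, the inflation map $D(\tilde R^\bullet)\to D(\cB^\bullet)$ is a quasi-isomorphism modulo each $p^n$.
\end{proof}

\subsection{$p$-divisible groups}
Let $H$ be a $p$-divisible group over a quasiregular semiperfect ring $S$. Let $M(H,S)$ be the value on $A_\crys(S)$ of its covariant Dieudonn\'e crystal \cite{BBM}, normalized so that $\Phi$ is the Frobenius of $A_\crys(S)$ for $H=\mu_{p^\infty}$. The Hodge quotient $M(H,S)\to\Lie(H)$ is a pair. Put $R\G(S,T_pH)=R\varprojlim R\G_{fl}(S,H_{p^n})$. The following holds for every $p$.

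\begin{thm}\label{input}
There is an isomorphism $R\G(S,T_pH)\simeq\Syn(M(H,S))$, functorial in $(S,H)$.
\end{thm}

This is \cite[Prop.~3.84]{Mo} and \cite[Thm.~B]{MM}, where it is stated with prismatic $F$-gauges. In characteristic $p$ the prismatic Dieudonn\'e module is the crystalline one, with its filtration and Frobenius \cite[\S4.3]{AL}.

\begin{lem}\label{key}
In coordinates, let $H$ be a $p$-divisible group over $S=S^q$ and put $M=M(H,S)$. Let $f=(f_1,\dots,f_s)$ be a regular sequence in $R_\infty$, and put $\bar S=S/(f)$. Then $M/([f])M\to\Lie(H)\otimes\bar S$ is a pair, and naturally
$$\Syn\big(M/([f])M\big)\simeq R\G(\bar S,T_pH).$$
\end{lem}
\begin{proof}
The ring $\cB^q/([f])=W(R_\infty)/([f])\hot\cP^{\hot q}$ is a $p$-torsion free divided power thickening of $\bar S$. The resulting map $A_\crys(\bar S)\to\cB^q/([f])$ is surjective. Its kernel $J$ is topologically generated by the divided powers $\gamma_i([f_j])$, $i\ge1$. Put $\bar M=M(H,\bar S)$. Then $\bar M\to M/([f])M$ is a surjection of pairs, with kernel $J\bar M$ both on the whole module and on $\Fil^1$. We have
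$$\varphi\big(\gamma_i([f_j])m\big)=\frac{(pi)!}{p\cdot i!}\,\gamma_{pi}([f_j])\,\Phi(m),$$
and the coefficient has valuation $i-1$. So $\varphi^2(J\bar M)\subset pJ\bar M$, and $1-\varphi$ is bijective on $J\bar M$. Now apply Thm.~\ref{input} to $\bar S$.
\end{proof}

\section{Dieudonn\'e crystals for semi-abelian schemes}\label{dieu}

Let $(X,Z,A)$ be as in Thm.~\ref{A}.

\begin{lem}\label{extend}
Let $Y$ be a normal noetherian scheme. Let $G_1,G_2$ be flat commutative group schemes over $Y$, with $G_1$ quasi-finite and $G_2$ finite. Let $h:G_1\to G_2$ be a homomorphism defined over a dense open of $Y$. If $h$ extends over $Y$ on an open subgroup $G_0\subset G_1$, then it extends uniquely to $G_1$.
\end{lem}
\begin{proof}
Uniqueness follows from flatness. The quotient $G_1/G_0$ is an \'etale algebraic space over $Y$. Over a scheme $Y'$ \'etale over it, $G_1$ becomes a $G_0$-torsor. The equivariant maps from this torsor to $G_2$ are the sections of a $G_2$-torsor, which is finite over $Y'$. As $Y'$ is normal, the section given by $h$ on a dense open extends.
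\end{proof}

\begin{prop}\label{H}
There is a cartesian $p$-divisible group $H$ over $S^\bullet$, functorial in $(X,Z,A)$, with compatible open immersions $A_{p^n}\to H_{p^n}$ which are isomorphisms over $U$.
\end{prop}
\begin{proof}
Call a \emph{model} a finite flat group over $X^{1/p^n}$, with an open immersion from $A_{p^n}$ which is an isomorphism over $U$. By Lem.~\ref{extend}, models are unique up to unique isomorphism and functorial, also after any regular base change. We claim that a model $H_n$ exists, that it is a truncated Barsotti--Tate group of level $n$, and that in coordinates the action of $\mu_{p^n}^d$ on $A_{p^n}\times_R R_n$ extends to it. By uniqueness and Artin approximation, it suffices to prove this over the completion $\hat R$ of the strict henselization at a closed point.

Over $\hat R$ we use the uniformization of \cite[III.7]{FC}; see also \cite[\S1.2]{MP}. It provides an extension $\tilde G$ of an abelian scheme by a split torus $T$, a lattice $L$, and a homomorphism $\iota:L\to\tilde G(U)$. It identifies $A_{p^n}$ over $U$ with the $p^n$-torsion of the $1$-motive $[L\to\tilde G]$,
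$$\{(l,g):p^ng=\iota(l)\}/\{(p^nl,\iota(l))\},$$
in such a way that the finite part of $A_{p^n}$ corresponds to $\tilde G_{p^n}$.

Sections of an abelian scheme over $U$ extend to the regular scheme $\Spec\hat R$. Hence we can write $\iota(l)=\iota_0(l)+\sum_i\nu_i(l)(t_i)$, with homomorphisms $\iota_0:L\to\tilde G(\hat R)$ and $\nu_i:L\to X_*(T)$. After adjoining the $t_i^{1/p^n}$, the map
$$(l,g)\mapsto\Big(l,\ g-\sum_i\nu_i(l)(t_i^{1/p^n})\Big)$$
identifies the group above with the $p^n$-torsion $H_n$ of the $1$-motive $\iota_0$. This is a truncated Barsotti--Tate group over the whole base. An element $(\zeta_i)$ of $\mu_{p^n}^d$ changes the identification by the translations $\nu_i(l)(\zeta_i)$, which are also defined over the whole base.

The group $\tilde G_{p^n}$ is open in both $A_{p^n}$ and $H_n$. So Lem.~\ref{extend} gives a homomorphism $A_{p^n}\to H_n$, which is \'etale. Its kernel is \'etale, separated and trivial over $U$, hence trivial. This proves the claim.

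By uniqueness, the $p^n$-torsion of $H_{n+1}$ is the pullback of $H_n$. So the $H_n$ form a $p$-divisible group over $S^0$. The actions say that the descent datum over $U$ extends to $S^1$. The extension is unique and satisfies the cocycle condition, because the $S^q$ are flat over $X$.
\end{proof}

Put $M^\bullet=M(H,S^\bullet)$. By Prop.~\ref{H}, its Hodge quotient is $\Lie(A)\otimes S^\bullet$.

\begin{prop}\label{D}
There is a unique log Dieudonn\'e crystal $D(A)$ with $D(A)(\cB^\bullet)=M^\bullet$. It extends the Dieudonn\'e crystal of $A_{|U}$, and it has a surjection onto $\Lie(A)$ extending the Hodge quotient. We denote the kernel by $\Fil^1D(A)$.
\end{prop}
\begin{proof}
By Lem.~\ref{nerve} it suffices to construct the underlying crystal locally; Frobenius and Verschiebung then descend. In coordinates, $M=M^0$ is a finite projective $W(R_\infty)$-module with an action of $\GG$. The subgroup $\Delta$ defines a grading $M=\widehat\bigoplus M_\lambda$, and $\Phi(M_\lambda)\subset M_{p\lambda}$.

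Let $z$ be a closed point. We may assume that $t_1,\dots,t_s$ vanish at $z$ and that the other $t_i$ are units. Let $\bar R$ be the perfection of $R/(t_1,\dots,t_s)$, and put $\bar M=M\otimes W(\bar R)$. The first $s$ components of the degree decompose $\bar M$ into finitely many $W(\bar R)$-submodules. As $\Lambda$ is $p$-primary torsion, a power of $\Phi$ maps $\bar M$ into the submodule of degree zero. Since $\Phi$ is an isogeny, that submodule is all of $\bar M$. The other components of the degree can be shifted at will by the units $[t_i]^{\lambda_i}$.

It follows that $M_0$ generates the fibre of $M$ at $z$. So near $z$, the module $M$ has a basis in $M_0$. Then $M_0$ is free over $\tilde R$, and $M=W(R_\infty)\otimes_{\tilde R}M_0$. The action of $\GG^\sharp=\GG/\Delta$ on $M_0$ defines the crystal. Taking $\Delta$-invariants in $M\to\Lie(A)\otimes R_\infty$ gives the surjection. Over $U$ we recover the usual crystal, by Lem.~\ref{nerve}.
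\end{proof}

\begin{rem}
On a curve, a log Dieudonn\'e crystal is determined by its restriction to $U$; this follows from the results recalled in \cite[\S3]{DA}. So $D(A)$ is then the crystal of \cite{KT,TV}.
\end{rem}

\section{D\'evissage of flat cohomology}\label{flat}

\subsection{Descent along the perfect nerve}
The next proof adapts Grothendieck's argument in \cite[\S11]{Gr}.

\begin{lem}\label{descent}
Let $G$ be a smooth separated commutative group scheme over $X$, and $E$ an effective divisor with support $Z$. Then $G^E\to G^E(S^\bullet)$ is a resolution of \'etale sheaves on $X$.
\end{lem}
\begin{proof}
It suffices to check the stalks at closed points. Let $R$ be the strict henselization at such a point, with algebraically closed residue field $\kappa$. Then $S^\bullet$ is the union of the cosimplicial finite free algebras $S_n^\bullet=R_n\otimes k[\Lambda_{p^n}]^{\otimes\bullet}$. Each $S_n^\bullet$ is homotopy equivalent to $R$ as a complex of $R$-modules. Consider the complex of smooth groups $F^\bullet$ with $F^{-1}=G^E$ and $F^q=\Res_{S_n^q/R}G^E$. We must show that $F^\bullet(R)$ is exact.

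Let $I$ be an ideal of square zero in an $R$-algebra $B$. The map $F^\bullet(B)\to F^\bullet(B/I)$ is surjective. Its kernel is $\Lie(G^E)\otimes[R\to S_n^\bullet]\otimes I$, which is exact. Hence the fibre of $d:F^{q-1}\to F^q$ over any cocycle in $F^q(R)$ is smooth over $R$. By Hensel's lemma it suffices to show that $F^\bullet(\kappa)$ is exact.

At a point of $Z$ the group $G^E\otimes\kappa$ is a vector group. So $F^\bullet(\kappa)=\Lie(G^E)\otimes[R\to S_n^\bullet]\otimes\kappa$, which is exact. At a point of $U$, $F^\bullet(\kappa)$ is the \v Cech complex of the covering $\kappa\to R_n\otimes\kappa$. This covering has a section, so the complex is again exact.
\end{proof}

\subsection{Curves in N\'eron models}\label{neron}
Let $C,A,\cA,K'$ be as in Thm.~\ref{B}. Let $\G=\mathrm{Gal}(K'/K)$, and let $\pi:C'\to C$ be the normalization of $C$ in $K'$. Let $Z\subset C$ consist of the bad points and the branch points, and put $U=C-Z$ and $Z'=\pi^{-1}(Z)_{\mathrm{red}}$. Let $A'$ be the identity component of the N\'eron model of $A_{K'}$. It is semi-abelian over $C'$.

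The group $\cG=\Res_{C'/C}A'$ is smooth with connected fibres, and $\G$ acts on it. For every smooth $C$-scheme $Y$, the N\'eron property and Galois descent give
\begin{equation}\label{sandwich}
\cA^0(Y)\subset\cG(Y)^\G\subset\cA(Y).
\end{equation}
The norm is a homomorphism $\cG\to\cA$, and it lands in $\cA^0$ by connectedness. Hence the subsheaves $\cA^0\subset\cG^\G$ and $\Lie(\cA)\subset\Lie(\cG)^\G$ contain the norms. Both inclusions are equalities over $U$.

Assume $k$ algebraically closed. Let $v\in Z$, and let $\cO$ be the henselization at $v$, with uniformizer $t$. Let $\cG^x$ be the sheaf on $C\times\Af^1$ of sections of $\cG$ vanishing at $x=0$. Put
$$\cJ_r=\ker\big(\cG(\cO[x]/x^r)\to\cG(\cO)\big),\qquad\text{so that }\cJ_2=\Lie(\cG)_v.$$

\begin{lem}\label{curves}
\begin{enumerate}
\item Evaluation at $x=1$ defines a map $H^0(\{v\}\times\Af^1,(\cG^x)^{t\G})\to\widehat H^0(\G,\cG(\cO))$. Its image is the image of $\cA^0(\cO)$.
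\item The image of $\varprojlim_r\widehat H^0(\G,\cJ_r)\to\widehat H^0(\G,\Lie(\cG)_v)$ is the image of $\Lie(\cA)_v$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) A class in the source defines a section of $((\cG^x)^\G/\text{norms})\otimes\Z_{(p)}$ over $\{v\}\times\Af^1$. By \eqref{sandwich}, this sheaf maps to the constant sheaf $\pi_0(\cA\otimes k(v))\otimes\Z_{(p)}$. The image of our section vanishes at $x=0$, hence at $x=1$. So the value at $x=1$ comes from $\cA^0(\cO)$.

Conversely, let $a\in\cA^0(\cO)$. We may change $a$ by $|\G|\cdot\cA^0(\cO)$, which consists of norms. The special fibre of $\cA^0$ is an extension of a semi-abelian variety, whose points form a divisible group, by a smooth connected unipotent group. So we may assume that the reduction $\bar a$ lies in this unipotent group, which is an affine space as a variety. Choose a map from $\Af^1_k$ to it which sends $0$ to $0$ and $1$ to $\bar a$. Together with the sections $0$ and $a$, this map defines a point of $\cA^0$ over $\cO[x]/(tx(x-1))$.

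This point lifts to the henselization of $\cO[x]$ along $(t)$. Indeed $\cA^0$ is quasi-projective, so Jouanolou's trick reduces us to a smooth affine scheme, where \cite{El} applies. The lift is a section of $(\cG^x)^\G$ over $\{v\}\times\Af^1$ with value $a$ at $x=1$.

(2) The maps $\cJ_{r+1}\to\cJ_r$ are surjective, and so are the induced maps on norms. Hence $\varprojlim\cJ_r^\G$ surjects onto $\varprojlim\widehat H^0(\G,\cJ_r)$. By Popescu's theorem, $\cO[[x]]$ is a filtered colimit of smooth $\cO$-algebras, so \eqref{sandwich} holds for it. Thus $\varprojlim\cJ_r^\G=\ker(\cA(\cO[[x]])\to\cA(\cO))$. As $\cA$ is smooth, the derivatives at $x=0$ of these formal curves are exactly the elements of $\Lie(\cA)_v$.
\end{proof}

\section{Syntomic complexes}\label{syn}

\subsection{Twisted complexes}
Let $(X,Z,A,E)$ be as in Thm.~\ref{A}, and let $f$ be a local equation of $E$. The ideal $[f]\cB^\bullet$ does not depend on $f$; it is the value of the crystal $\cO(-E)$. We define $N(A,E)$ to be the $(1,\varphi)$-complex of the pair
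$$[f]M^\bullet\longrightarrow f\Lie(A)\otimes S^\bullet.$$
The target resolves $\Lie(A)(-E)$. So by Lem.~\ref{nerve},
$$N(A,E)_0=Ru_*D(A)(-E),\qquad N(A,E)_1=Ru_*(\Fil^1D(A))(-E).$$
In coordinates, the same construction on $\tilde R^\bullet$ gives a subcomplex, which is quasi-isomorphic to $N(A,E)$ by the proof of Lem.~\ref{nerve}. That subcomplex is the \v Cech form of the twisted syntomic complex of \cite[\S5]{TV}.

\subsection{Semi-abelian schemes over a curve}
Now let $X=C$ be a curve, and $t$ a local equation of $Z$. Put $M_Z=M(A_{|Z,p^\infty},\cO_Z)$, the Dieudonn\'e module of the fibres over $Z$. The map $A_{|Z,p^\infty}\to H$ over $S^\bullet/t$ induces a map of pairs $M_Z\to M^\bullet/[t]M^\bullet$. We define the pair
$$\cK(A)=M^\bullet\times_{M^\bullet/[t]M^\bullet}M_Z,$$
whose quotient $\cL$ is the corresponding fibre product of Lie algebras. Let $N(A)$ be its $(1,\varphi)$-complex. It is an extension of the skyscraper $M_Z$ by $N(A,Z)$, and $\Lie(N(A))=\Lie(A)$. Its cohomology sheaves lie in degrees $0$ and $1$.

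For $r\ge1$, let $\cK_r$ be the pair of global sections $[x]^r\cB^\bullet\to x^rS^\bullet$ attached to $(\Af^1,\{0\})$. By Lem.~\ref{nerve} and the usual \v Cech--de Rham double complex, $\cK_r$ is quasi-isomorphic to the pair
\begin{equation}\label{dR}
\big[x^rW[x]\xrightarrow{d}x^rW[x]\dlog x\big]^\wedge\longrightarrow x^rk[x],\qquad\Phi(x)=x^p.
\end{equation}
This is compatible with the change of $r$ and with evaluation at $x=1$.

\begin{lem}\label{line}
Assume $C$ affine, and let $\cK$ and $N$ denote the sections of $\cK(A)$ and $N(A)$ on $C$. Let $m$ run through the positive integers prime to $p$. The following descriptions are functorial in $(C,Z,A)$.
\begin{enumerate}
\item $\Syn(\cK\hot\cK_1)[1]$ is the $p$-completion of the fibre of a map
$$\partial:\bigoplus_m\M(N)\longrightarrow\bigoplus_m\M(N_0,N_0,\mathrm{id},\Phi)$$
which satisfies $\partial V=pV\partial$. Evaluation at $x=1$ is induced by setting $V=1$ in each summand $\M(N)$.
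\item $\Syn(\cK\hot\cK_1/\cK_r)[1]=\bigoplus_m\M(N)/V^{s(m,r)}$, where $s(m,r)$ is the number of $i\ge0$ with $mp^i<r$ and the quotients are derived. For $r=2$ this is $\Lie(N)$.
\end{enumerate}
\end{lem}
\begin{proof}
Replace $\cK_r$ by \eqref{dR}. Before completion, the tensor product is the sum of the $N_0x^j$ and the $N_0x^j\dlog x[-1]$. Its $\Fil^1$ is the sum of the $N_1x^j$ and the $N_0x^j\dlog x[-1]$. We have $dx^j=jx^j\dlog x$ and
$$\varphi(ax^j)=\varphi(a)x^{pj},\qquad\varphi(bx^j\dlog x)=\Phi(b)x^{pj}\dlog x.$$
Write $j=mp^i$, and identify $x^j$ with $V^i$ in the summand $m$. This gives (1), where $\partial$ is induced by $d$. In (2), the map $1$ is the identity and $\varphi$ is nilpotent on the terms containing $\dlog x$, so these terms do not contribute.
\end{proof}

\subsection{Arbitrary reduction}
We return to the notation of Sect.~\ref{neron}, with $k$ perfect. The group $\G$ acts on $N'=\pi_*N(A')$, formed with respect to $Z'$. Put $\cT=N'^{\,t\G}$ and $\cR=\cT/\tau^\nil\cT$.

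\begin{defn}
The \emph{$(1,\varphi)$-complex of $A$} relative to $K'$ is
$$N=N(A,K')=\fib\big(N'^{\,h\G}\to\cR\big).$$
\end{defn}

If the inertia groups have order prime to $p$, then $\cT=0$ and $N=N'^{\,h\G}$. For $K'=K$ we recover the complex of the previous subsection.

\begin{prop}\label{finite}
The complex $\cT$ is supported on $Z$, and the geometric stalks of its cohomology sheaves have finite length over $W(\bar k)$. Assertions (3) and (4) of Thm.~\ref{B} hold for $N$.
\end{prop}
\begin{proof}
Over $U$ the map $\pi$ is a $\G$-torsor, so the stalks of $N'$ are induced and $\cT_{|U}=0$. Hence $N_{|U}=N'^{\,h\G}_{|U}$, and (3) follows by \'etale descent.

The complex $N_0'/p$ is an iterated extension of shifts of equivariant coherent sheaves. These are $M_{Z'}/p$ and the two terms of the log de Rham complex of $D(A')(-Z')$. Their Tate cohomology is coherent and supported on $Z$. So the cohomology of $\cT_0/p^a$ has finite length for every $a$. For $a$ large, it contains the cohomology of $\cT_0$. The case of $\cT_1$ follows, since $\Lie(N')=\Lie(\cG)$ is coherent. By Galois descent on $Z$, the cohomology sheaves of $\cR$ and $\tau^\nil\cT$ have sections of finite length over $W$ and no higher cohomology.

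Let $C$ be proper. The complexes $R\G(C,N_i')$ are $p$-complete with finite-dimensional cohomology modulo $p$, so they are perfect. The definition of $N$ then shows that $R\G(C,N_i)$ is bounded below, with finitely generated cohomology. The triangle $N'_{h\G}\to N\to\tau^\nil\cT$ shows that it is bounded above.
\end{proof}

\section{The comparison theorems}\label{comp}

\subsection{Semi-abelian schemes}
By \eqref{kummer}, the following is Thm.~\ref{A}.

\begin{thm}\label{main1}
There is a canonical isomorphism $T_p(A^E)\simeq\Syn(N(A,E))$. It is functorial in $A$, and for the morphisms $g:X'\to X$ such that $g^{-1}(Z)=Z'$ as sets and $E'\le g^*E$.
\end{thm}
\begin{proof}
We work with sections on affine \'etale $X$-schemes with coordinates. The complex $N(A,E)$ is the kernel of the surjection of pairs $M^\bullet\to M^\bullet/[f]M^\bullet$. By Thm.~\ref{input} and Lem.~\ref{key}, in cosimplicial degree $q$ we get
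$$\Syn(N(A,E)^q)\simeq\fib\big(R\G(S^q,T_pH)\to R\G(S^q/f,T_pH)\big).$$
The quotient $H_{p^n}/A_{p^n}$ is an \'etale algebraic space which vanishes over $U$. It is therefore the inverse image of an \'etale sheaf supported on $Z$, and it has the same flat cohomology on $S^q$ and on $S^q/f$. So we may replace $H_{p^n}$ by $A_{p^n}$. As in \eqref{kummer}, the right hand side becomes the cohomology of $T_p(A^E(S^q))$.

These identifications are natural and do not involve the coordinates. We take the limit over $q$ and apply Lem.~\ref{descent}.
\end{proof}

\begin{prop}\label{surface}
Let $A$ be semi-abelian over a curve $C$, and abelian outside $Z$. There is a canonical isomorphism $T_p(A)\simeq\Syn(N(A))$. If $C$ is affine, there are canonical isomorphisms
$$R\G\big(C\times\Af^1,T_p(A^{r\{x=0\}})\big)\simeq\Syn(\cK\hot\cK_r),\qquad r\ge1.$$
They are functorial in $(C,Z,A)$, and compatible with the change of $r$, with homotheties of $\Af^1$, and with evaluation at $x=1$.
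\end{prop}
\begin{proof}
We prove the second statement; the first is obtained by replacing $\Af^1$ with a point. Let $S^\bullet$ be the perfect nerve of $C\times\Af^1$ for the divisor $tx=0$. Let $S_Z^\bullet$ be that of $Z\times\Af^1$ for the divisor $x=0$. By Eilenberg--Zilber, $\cK\hot\cK_r$ is the fibre product of the $[x]^r$-multiples in the diagram
$$M(H,S^\bullet)\longrightarrow M(H,S^\bullet)/[t]\longleftarrow M(A_{|Z,p^\infty},S_Z^\bullet).$$
Apply Thm.~\ref{input}, and Lem.~\ref{key} for the sequences $(x^r)$, $(t)$ and $(t,x^r)$. They express $\Syn(\cK\hot\cK_r)$ as a homotopy fibre product of flat cohomology complexes, vanishing along $x^r=0$, over $S^\bullet$, $S^\bullet/t$ and $S_Z^\bullet$. As before we may replace $H$ by $A$, because $H_{p^n}/A_{p^n}$ is \'etale and supported on $t=0$.

Put $G=A^{r\{x=0\}}$. We have obtained the cohomology of $T_p$ of the cosimplicial sheaf
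$$G(S^\bullet)\times_{G(S^\bullet/t)}G(S_Z^\bullet).$$
This is an extension of $G(S_Z^\bullet)$ by $A^{\{tx^r=0\}}(S^\bullet)$. By Lem.~\ref{descent}, applied on $Z\times\Af^1$ and on $C\times\Af^1$, it resolves $G$. All steps are natural.
\end{proof}

Compare the cases $r=1$ and $r=2$. The quotient of the two groups is $\Lie(A)$, and so is $\Syn(\cK\hot\cK_1/\cK_2)[1]$ by Lem.~\ref{line}. Hence Prop.~\ref{surface} induces an additive automorphism $\alpha$ of the sheaf $\Lie(A)$.

\begin{lem}\label{scalar}
If $k$ is algebraically closed, $\alpha$ is multiplication by an element of $k^\times$.
\end{lem}
\begin{proof}
The map $\alpha$ commutes with the homotheties of $\Af^1$, so it is $k$-linear. Its construction also applies to an abelian variety $B$ over $k$, and commutes with restriction to the closed points of $U$. For such a $B$, with $H=B_{p^\infty}$, the quotient on the flat side is
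$$\fib\big(R\G(S^\bullet/x^2,T_pH)\to R\G(S^\bullet/x,T_pH)\big)[1]=\Lie(H)\otimes xS^\bullet/x^2S^\bullet.$$
So $\alpha_B$ depends only on $B_{p^\infty}$, and functorially so.

Let $c\in k^\times$ be the value of $\alpha$ on an ordinary elliptic curve. The $p$-divisible group of an ordinary abelian variety is a power of that of this curve, so $\alpha_B=c$ for $B$ ordinary. By \cite{NO}, any $B$ is a fibre of an abelian scheme over a smooth connected curve with ordinary generic fibre. A section of a vector bundle on a smooth curve is determined by its values on a dense set of closed points. Hence $\alpha_B=c$ for all $B$, and for the same reason $\alpha=c$ on $\Lie(A)$.
\end{proof}

\subsection{N\'eron models}
The next result completes the proof of Thm.~\ref{B}.

\begin{thm}\label{main2}
For $N=N(A,K')$ there are canonical isomorphisms $\Syn(N)\simeq T_p(\cA^0)$ and $\Lie(N)\simeq\Lie(\cA)$.
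\end{thm}
\begin{proof}
\emph{Step 1: reduction to Tate cohomology.} Put $F_0=\Lie(\cG)$ and $F_1=\cG\otimes\Z_{(p)}$, and let $e\in\{0,1\}$. By construction for $e=0$, and by Prop.~\ref{surface} for $e=1$, we have $N'\langle e\rangle=F_e^\wedge$ equivariantly. Hence $\cT\langle e\rangle=F_e^{t\G}$. Let $B_e$ be the image of the specialization map
$$\cH^0(\M(\cT))\longrightarrow\cH^0(\cT\langle e\rangle)=F_e^\G/\text{norms},$$
and let $F_e^+\subset F_e^\G$ be its inverse image.

By Lem.~\ref{trunc}, $\M(\cR)=\tau_{\ge1}\M(\cT)$. So $\cR\langle e\rangle$ lies in degrees $\ge0$. The map $\cT\langle e\rangle\to\cR\langle e\rangle$ is bijective on $\cH^i$ for $i\ge1$, and surjective on $\cH^0$ with kernel $B_e$. Consequently the fibre of $F_e^{h\G}\to\cR\langle e\rangle$ is the sheaf $F_e^+$. The target is $p$-complete, since it is bounded below and its cohomology is killed by a power of $p$. Completing, we get
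$$N\langle e\rangle\simeq(F_e^+)^\wedge.$$

It remains to prove that $F_1^+=\cA^0\otimes\Z_{(p)}$ and $F_0^+=\Lie(\cA)$. This is clear over $U$. All four sheaves contain the norms, so we must compare their images in Tate cohomology at a geometric point $v$ of $Z$. Tate complexes are insensitive to completion, so they commute with the extension to $\bar k$. We may therefore assume that $k$ is algebraically closed, that $C$ is affine, and that $Z=\{v\}$. The Tate complexes of sections on $C'$ are then the stalks at $v$. We apply Lem.~\ref{line} and Prop.~\ref{surface} to $(C',Z',A')$, equivariantly, and write $\M=\M(\cT_v)$.

\emph{Step 2: $e=1$.} Let $\mathbb H=H^0(\{v\}\times\Af^1,(\cG^x)^{t\G})$. The complex $(\cG^x)^{t\G}$ is supported on $\{v\}\times\Af^1$. So Prop.~\ref{surface} and Lem.~\ref{line}(1) give an exact sequence
$$\mathbb H\longrightarrow\bigoplus_mH^0(\M)\xrightarrow{\ \partial\ }\bigoplus_m\widehat H^0\big(\G,\M(N_0',N_0',\mathrm{id},\Phi)\big).$$
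Evaluation at $x=1$ on $\mathbb H$ is induced by $V\mapsto1$, so its image is contained in $B_1$.

Conversely, let $\mu\in H^0(\M)$, placed in the summand $m=1$, and let $p^a$ be the $p$-part of $|\G|$. Then $\partial(V^a\mu)=p^aV^a\partial(\mu)=0$. So $V^a\mu$ lifts to $\mathbb H$, and it has the same specialization at $V=1$ as $\mu$. Thus $B_1$ is the image of $\mathbb H$. By Lem.~\ref{curves}(1), this is the image of $\cA^0(\cO)$.

\emph{Step 3: $e=0$.} For $s\ge1$ there is an exact sequence
$$0\longrightarrow H^0(\M)/V^s\longrightarrow H^0(\M/V^s)\longrightarrow H^1(\M)[V^s]\longrightarrow0,$$
and the transition maps on the last term are multiplication by $V$. Let $b\in W$ act on the coefficient of $V^i$ through its $i$-th Frobenius iterate. This makes $\M$ a complex of modules over a skew polynomial ring in $V$ over $W$, which is noetherian. By Prop.~\ref{finite}, $H^1(\M)$ is finitely generated over this ring, so its $V$-power torsion is bounded. Therefore $B_0$ is the image of
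$$\varprojlim_sH^0(\M/V^s)\longrightarrow H^0(\M/V)=\widehat H^0(\G,\Lie(\cG)_v).$$

By Prop.~\ref{surface} and Lem.~\ref{line}(2), there are isomorphisms
$$\widehat H^0(\G,\cJ_r)\simeq\bigoplus_mH^0(\M/V^{s(m,r)}),$$
compatible with the change of $r$. For $r=2$ only the summand $m=1$ remains, and the isomorphism is a nonzero scalar by Lem.~\ref{scalar}. Hence, up to that scalar, $B_0$ is the image of $\varprojlim_r\widehat H^0(\G,\cJ_r)$. By Lem.~\ref{curves}(2), this is the image of $\Lie(\cA)_v$, which is stable under scalars.
\end{proof}

\end{document}
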